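\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\vspace{0.2cm}\noindent\underline{Step #1:} #2\par\vspace{0.1cm}\noindent}

\begin{document}

\title{The Poisson saturation of concave submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geudens proved that the local Poisson saturation of a coregular submanifold $X\subset(M,\pi)$ is smooth and is determined by $\pi|_X$. We replace his constant rank hypothesis by a lower bound on the index of the tangencies between $X$ and the symplectic leaves. The bound is vacuous for coregular submanifolds, and it admits tangencies of any corank. In regular Poisson manifolds, it characterizes the submanifolds for which the Darboux--Weinstein theorem holds stably. The main tool is a smooth Frobenius theorem with singularities. For analytic germs, we show that it suffices for the rank to drop in complex codimension three, and that this number is optimal.
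\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The germ of a symplectic form along a submanifold $X$ is determined, up to diffeomorphism, by its values at the points of $X$ \cite{W}. The same holds for a Poisson structure $\pi$ when $X$ is transverse to the symplectic leaves \cite{FM,BLM,G}. For other submanifolds, one can only hope to control the leaves that meet $X$. Their union, taken inside a small neighborhood of $X$, is the \emph{local Poisson saturation} of $X$. Geudens \cite{G} studied it when $X$ is \emph{coregular}, which means that the spaces
\[
D_x:=T_xX+\im\pi^\sharp_x,\qquad x\in X,
\]
have constant dimension. He showed that the local saturation is then an embedded Poisson submanifold, and that it is isomorphic around $X$ to a model built from $\pi|_X$.

Constant rank is a strong requirement. A hypersurface that has a nondegenerate tangency with a codimension one symplectic foliation is not coregular, and neither is any hypersurface close to it. Yet the requirement cannot simply be deleted: even when the local saturation is smooth, $\pi|_X$ need not determine it (Example \ref{so3}). In this paper we determine how far it can be relaxed.

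Let $L$ be the leaf through $x\in X$ and let $\lambda\in D_x^\circ$. Choose a function $h$ that vanishes on the plaque of $L$ through $x$ and has $\dd h_x=\lambda$. Then $x$ is a critical point of $h|_X$, and we denote by $H^\lambda_x$ the restriction of its Hessian to $T_xX\cap T_xL$. This quadratic form depends only on $\lambda$ and $\pi|_X$.

\vspace{0.15cm}
\textbf{Definition.} An embedded submanifold $X\subset(M,\pi)$ is \textbf{$j$-concave} if there is a subbundle $E\subset TM|_X$ containing $D$ such that, for all $x\in X$ and all $\lambda\in D_x^\circ\setminus E_x^\circ$, the form $H_x^\lambda$ has at least $\dim(E_x/D_x)+j$ negative eigenvalues.
\vspace{0.15cm}

A coregular submanifold is $j$-concave for every $j$, since one can take $E=D$. Section \ref{sec:sat} contains the following result.

\vspace{0.15cm}
\textbf{Theorem A.} \emph{If $X\subset(M,\pi)$ is $1$-concave, then its saturation inside any small enough open neighborhood is an embedded Poisson submanifold $P$, and $TP|_X=E$.}
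\vspace{0.15cm}

In Section \ref{sec:frob} we prove a Frobenius theorem for connections that are flat along the fibers of a smooth map with critical points. It leads to our main result, which is proved in Section \ref{sec:darboux}.

\vspace{0.15cm}
\textbf{Theorem B.} \emph{Let $X\subset(M,\pi)$ be $2$-concave, and let $\pi'$ be any Poisson structure near $X$ with $\pi'|_X=\pi|_X$. Then the local saturations of $X$ for $\pi$ and $\pi'$ are Poisson diffeomorphic around $X$, by a map that fixes $X$ pointwise and whose differential is the identity on $E$.}
\vspace{0.15cm}

For coregular $X$, these are the smoothness and determinacy theorems of \cite{G}. The proofs given there rest on the fact that $X$ is a transversal in $P$. In our setting, this fails wherever $D_x\neq E_x$.

In Section \ref{sec:opt} we prove a converse. We say that $X$ has the \emph{Darboux property} if every open subset $X'\subset X$ satisfies two conditions:
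\begin{enumerate}[(a)]
\item The saturation of $X'$ inside any open neighborhood contains a neighborhood of $X'$ in $M$.
\item Every Poisson structure that agrees with $\pi$ along $X'$ is isomorphic to $\pi$ around $X'$, by a map fixing $X'$ pointwise.
\end{enumerate}

\vspace{0.15cm}
\textbf{Theorem C.} \emph{Let $(M,\pi)$ be a regular Poisson manifold. A submanifold $X$ is $2$-concave with $E=TM|_X$ if and only if all submanifolds close enough to $X$ in the Whitney $C^\infty$ topology have the Darboux property.}
\vspace{0.15cm}

For instance, consider the graph of a nondegenerate quadratic form in $\RR^{2l}\times\RR$, with leaves $\RR^{2l}\times\{z\}$. It has the Darboux property exactly when the form has at least three eigenvalues of each sign. The obstructions for one or two eigenvalues are flat functions. Section \ref{sec:an} shows that for analytic structures no condition on signs is needed.

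\vspace{0.15cm}
\textbf{Theorem D.} \emph{Let $M,\pi,X$ and a subbundle $E\supset D$ be real analytic or holomorphic germs at a point. Let $Z$ be the locus in $X$ where $D\ne E$, taken in the complexification in the real case.}
\begin{enumerate}[i)]
\item \emph{If $\operatorname{codim}Z\geq2$, there is a unique germ of Poisson submanifold $P\supset X$ with $TP|_X=E$.}
\item \emph{If $\operatorname{codim}Z\geq3$, then $\pi|_X$ determines $P$ up to an analytic Poisson isomorphism fixing $X$.}
\end{enumerate}
\emph{Neither bound can be lowered.}
\vspace{0.15cm}

Theorems A, B and D allow arbitrary singularities of $\pi$, but we do not prove the converse in Theorem C at singular points of $\pi$. We also give no closed formula for $P$ near a tangency. The formula of \cite{G} cannot apply there, because it always makes $X$ a transversal.

Several ingredients come from earlier work. The use of sprays and dual pairs follows \cite{CM,FM,G}. Index conditions of the above kind are known to make a map open \cite[Ch.~20]{AS}, and our Proposition \ref{lift} is a parametric version of that fact. The Frobenius theorem with singularities is due to Malgrange \cite{Ma2} in the holomorphic case, and Theorem D relies on it. Smooth first integrals of a single Pfaffian form were studied by Moussu \cite{Mo}. Like these authors, we use the Godbillon--Vey algorithm. The Appendix contains the proofs of two technical statements.

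\vspace{0.15cm}
\noindent\emph{Terminology and notation.} We set $\pi^\sharp\theta=\pi(\theta,\cdot)$. The index of a quadratic form is its number of negative eigenvalues. A point is regular for a map if the differential is onto. On $I^j=[0,1]^j$, we write $[\,\cdot\,]_\alpha$ for the $\alpha$-H\"older seminorm and $\|\cdot\|_\alpha$ for its sum with the supremum norm. Constants $C$ may change from line to line, and neighborhoods are shrunk when needed.

\section{The saturation of a concave submanifold}\label{sec:sat}

We first check that concavity is a property of $\pi|_X$. Given $v,w\in T_xX\cap T_xL$, choose $\tilde v\in\mathfrak X(X)$ and a one-form $\theta$ with $\tilde v_x=\pi^\sharp\theta_x=v$. The function $\dd h(\pi^\sharp\theta)$ vanishes on the plaque, so its derivative along $w$ is zero. Hence
\begin{equation}\label{intrinsic}
H^\lambda_x(w,v)=\lambda\big(\nabla_w(\tilde v-\pi^\sharp\theta|_X)\big).
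\end{equation}
The section on the right takes values in $E$ and vanishes at $x$, so the connection $\nabla$ plays no role. Thus $H_x^\lambda$ depends only on $\pi|_X$ and $\lambda|_{E_x}$.

\begin{exs}
\begin{enumerate}[i)]
\item A hypersurface $\{f=0\}$ in any Poisson manifold is $j$-concave with $E=TM|_X$ exactly when, wherever it is tangent to a leaf $L$, the Hessian of $f|_L$ has at least $j+1$ eigenvalues of each sign.
\item Let $q$ be a quadratic form of signature $(c+2,c+2)$ on a symplectic vector space $V$, and give $\RR^c$ the zero Poisson structure. The graph of $(v^1,\dots,v^c)\mapsto(q(v^1),\dots,q(v^c))$ in $V^c\times\RR^c$ is $2$-concave. Here $\dim(E_x/D_x)$ takes all values from $0$ to $c$.
\end{enumerate}
\end{exs}

There is a parallel notion for maps.

\begin{defi}
A smooth map $t$ is \textbf{$j$-concave} at a point $y$ of corank $c$ if, for every nonzero $\lambda\in(\im\dd t_y)^\circ$, the form $\lambda\circ\dd^2t_y$ has index at least $c+j$ on $\ker\dd t_y$.
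\end{defi}

This is an open condition on the $2$-jet. Indeed, at a nearby jet of corank $c'\leq c$, the kernel is close to a subspace of codimension $c-c'$ in $\ker\dd t_y$, so the index drops by at most $c-c'$. In suitable coordinates centered at $y$ and $t(y)$, we have
\begin{equation}\label{nf}
t(u,v)=(u,f(u,v)),\qquad \dd f_0=0,\qquad f(0,v)=Q(v)+O(|v|^3),
\end{equation}
where $Q:\RR^d\to\RR^c$ is quadratic. Concavity says that $\lambda Q$ has index at least $c+j$ for all $\lambda\ne0$. The next result is proved in the Appendix.

\begin{prop}\label{lift}
Let $t:(\RR^m,0)\to(\RR^n,0)$ be $j$-concave at $0$, and let $\alpha\in(0,1]$. There are $\alpha'\in(0,\alpha]$ and $C>0$ with the following property. If $g:I^j\to\RR^m$ and $b:I^j\to\RR^n$ are such that $\eps=\|g\|_\alpha+\|b\|_\alpha$ is small enough, then there is $\tilde g:I^j\to\RR^m$ with
\[
t\circ\tilde g=b,\qquad\|\tilde g\|_{\alpha'}\leq C\sqrt\eps,\qquad \tilde g=g\ \text{ wherever }\ t\circ g=b.
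\]
\end{prop}

We call a differential form $\gamma$ \textbf{basic} for $t$ if $\iota_V\gamma=0$ and $\iota_V\dd\gamma=0$ for all $V\in\ker\dd t$ at regular points.

\begin{cor}\label{descent}
Let $t:(\RR^m,0)\to(\RR^n,0)$ be $1$-concave at $0$.
\begin{enumerate}[i)]
\item Near $0$, the map $t$ is open and its regular points are dense in every fiber.
\item Every germ of a basic form equals $t^*\beta$ for a unique germ $\beta$.
\end{enumerate}
\end{cor}
\begin{proof}
i) Openness is the case $j=0$ of Proposition \ref{lift}. At a critical point $y$, use the coordinates \eqref{nf}. Since $Q\neq0$, some entry $\ell$ of $\partial_vf$ has $\partial_v\ell(y)\neq0$. The map $(t,\ell)$ has the same corank as $t$ at $y$, and its Hessians are those of $t$ restricted to a hyperplane. So it is $0$-concave, hence open at $y$. This gives points in the fiber of $t$, arbitrarily close to $y$, at which $\ell\neq0$. The corank of $t$ is smaller there, and we conclude by induction.

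ii) By i), there is a section $\sigma$ of $t$, defined near $0\in\RR^n$, with $\sigma(0)$ as close to $0$ as we like. Let $y$ be close to $0$, with $t(y)$ a regular value. Applying Proposition \ref{lift} to the segment from $\sigma(t(y))$ to $y$, we join these points inside their fiber. On the regular set, a basic form reads $\gamma=\sum\gamma_I\dd t_I$ with coefficients that are locally constant along the fibers. Hence $\gamma=t^*\sigma^*\gamma$ at $y$. Such points $y$ are dense, by openness and Sard's theorem. Uniqueness follows from i).
\end{proof}

We now recall the dual pair of a Poisson spray \cite{CM,FM}, see also \cite[\S1]{G}. A neighborhood $\Sigma$ of the zero section in $T^*M$ carries a symplectic form $\Omega$ and a submersion $\exp:\Sigma\to M$ that is the identity on $M$. The projection $\pr$ is Poisson, $\exp$ is anti-Poisson, and their fibers are symplectically orthogonal. The points $\pr(\xi)$ and $\exp(\xi)$ are joined by a path in a leaf, which stays near $x$ when $\xi$ is near $x\in M$. On $T_x\Sigma=T_xM\oplus T_x^*M$, we have
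\begin{equation}\label{zero}
\begin{gathered}
\dd\exp(v,\xi)=v+\pi^\sharp\xi,\\
\Omega\big((v_1,\xi_1),(v_2,\xi_2)\big)=\langle v_1,\xi_2\rangle-\langle v_2,\xi_1\rangle+\pi(\xi_1,\xi_2).
\end{gathered}
\end{equation}
Define $a$ and $a'$ by $\iota_{a(\theta)}\Omega=\pr^*\theta$ and $\iota_{a'(\eta)}\Omega=\exp^*\eta$. They are isomorphisms onto $\ker\dd\exp$ and $\ker\dd\pr$ respectively, and
\begin{equation}\label{anchors}
\dd\pr(a(\theta))=\pi^\sharp\theta,\qquad\dd\exp(a'(\eta))=-\pi^\sharp\eta.
\end{equation}
Along $M$, we have $a(\theta)=(\pi^\sharp\theta,-\theta)$. We put
\[
S:=\Sigma|_X,\qquad t:=\exp|_S,\qquad B_x:=\{\theta\in T_x^*M:\pi^\sharp\theta\in T_xX\}.
\]

\begin{lemma}\label{hess}
Let $\xi\in S$ lie over $x\in X$.
\begin{enumerate}[i)]
\item The map $\dd t_\xi$ has kernel $a(B_x)$ and rank $\dim D_x$. Its image contains $\im\pi^\sharp_{t(\xi)}$, and it equals $D_x$ when $\xi=x$.
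\item For $\lambda\in D_x^\circ$, the form $\lambda\circ\dd^2t_x$ on $\ker\dd t_x$ has the same index as $H_x^\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) follows from \eqref{zero} and \eqref{anchors}. For ii), let $L$ be the plaque through $x$ and let $h$ be as in the definition of $H^\lambda_x$. The function $h\circ\exp-h\circ\pr$ is critical at $x$ by \eqref{zero}, and it vanishes on $\pr^{-1}(L)$ near $x$. So its Hessian vanishes on $T_x\pr^{-1}(L)$, which contains $\ker\dd t_x$. It follows that $\lambda\circ\dd^2t_x$ is the pullback of $H_x^\lambda$ under the surjection $\dd\pr:\ker\dd t_x\to T_xX\cap T_xL$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $X$ is closed in $M$. Let $r$ be the rank of $E$.

\step{1}{Construction of $P$ near a point $x\in X$.}
Choose a map $p$ from a neighborhood of $x$ to $\RR^r$ such that $\dd p|_{E_x}$ is an isomorphism. By Lemma \ref{hess}, the map $t':=p\circ t$ is $1$-concave at $x$, and $t$ has rank at most $r$ everywhere. So $\ker\dd t=\ker\dd t'$ at the regular points of $t'$, which means that the components of $t$ are basic for $t'$. Corollary \ref{descent} gives a smooth germ $\psi$ with $t=\psi\circ t'$, and $p\circ\psi=\mathrm{Id}$ by uniqueness. The image of $\psi$ is therefore an $r$-dimensional submanifold $P_x$, and $t$ is an open map into $P_x$ near $x$.

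By Lemma \ref{hess} i), $P_x$ is a Poisson submanifold whose tangent spaces along $X$ contain $D$. The regular points of $t'$ are dense, and they lie over the set $\{D=E\}$. Hence this set is dense in $X$, and $TP_x=E$ along $X$.

\step{2}{The submanifolds $P_x$ form the local saturation.}
The germ of $P_x$ at a nearby point $x'\in X$ is the image of any small neighborhood of $x'$ in $S$. So these germs are compatible. A section of a sheaf over a closed subset of a manifold extends to a neighborhood \cite[II.3.3]{Go}. We thus obtain an open set $V\supset X$ and a closed Poisson submanifold $\widetilde P\subset V$ with these germs.

Let $U$ be open with $X\subset U\subset V$. The closed Poisson submanifold $\widetilde P\cap U$ is a union of leaves of $U$, so it contains the saturation $P$ of $X$ in $U$. By Step 1, $P$ contains a neighborhood of $X$ in $\widetilde P$. Moving this neighborhood by Hamiltonian flows shows that $P$ is open in $\widetilde P$.
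\end{proof}

\section{A Frobenius theorem with singularities}\label{sec:frob}

Let $A=\sum A_i(y,z)\dd y_i$ be an $\RR^k$-valued one-form, where $(y,z)\in\RR^m\times\RR^k$. We view $\dd z=A$ as a connection on $\RR^m\times\RR^k\to\RR^m$. Its curvature is $\mathcal R=\dd A+\frac12[A,A]$, where $\dd$ acts on $y$ and the bracket is that of vector fields in $z$.

\begin{thm}\label{frob}
Let $t:(\RR^m,0)\to(\RR^n,0)$ be $2$-concave at $0$. Assume that $\mathcal R$ vanishes on $\ker\dd t$ at regular points. Then there is a smooth germ $G:(\RR^m\times\RR^k,0)\to\RR^k$ with
\begin{equation}\label{first}
\dd G=\mathsf m\,(\dd z-A)+\mathsf n\,\dd t,
\end{equation}
where $\mathsf m,\mathsf n$ are smooth matrices and $\mathsf m$ is invertible.
\end{thm}

We will obtain $G$ by parallel transport along the H\"older paths of Proposition \ref{lift}. This becomes possible once the connection has been made flat to infinite order along each fiber. For that we need a division lemma. Let $R$ be the ring of smooth germs at a point $(0,z)$.

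\begin{lemma}\label{division}
Let $t$ be $2$-concave at $0$. Let $0\to F^0\to F^1\to F^2$ be a complex of finite free $R$-modules that becomes exact after inverting any one of the $n\times n$ minors of $\dd t$. If $\omega\in F^2$ lies in the image of $F^1$ in each of these localizations, then it lies in the image of $F^1$.
\end{lemma}
\begin{proof}
Use the coordinates \eqref{nf}, and assume $c\geq1$ since otherwise some minor is a unit. The ideal $J$ of minors is generated by the $c\times c$ minors of $\partial_vf$.

Let $\lambda\in\CC^c$ have nonzero real part. Then $\operatorname{Re}\lambda Q$ is negative definite on a real subspace of dimension $c+2$. For $v\neq0$ in its complexification, we have $\operatorname{Re}(\bar v^T(\lambda Q)v)<0$. So $\lambda Q$ has rank at least $c+2$. The critical set of $Q$ in $\CC^d$ is the union of the spaces $\ker\lambda Q$ over $[\lambda]\in\CC P^{c-1}$, so it has codimension at least $3$. Hence it meets the complexification of a generic real $3$-plane $W$ only at $0$.

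Let $v_1,v_2,v_3$ be linear coordinates on $W$, and let $x$ denote the remaining coordinates, including $z$. By the Nullstellensatz and Nakayama's lemma, $R/(J+(x))$ is finite dimensional. By the preparation theorem \cite[Ch.~V]{Ma1}, $R/J$ is a finite module over the ring of germs in $x$. The Cayley--Hamilton theorem then gives elements $p_i(x,v_i)\in J$, for $i=1,2,3$, that are monic polynomials in $v_i$.

The rest is the usual acyclicity argument. Say that a module has depth at least $q$ if its Koszul cohomology with respect to $p_1,p_2,p_3$ vanishes in degrees below $q$. Free modules have depth at least $3$ by Lemma \ref{koszul}. So the quotient of a free module by a submodule of depth at least $q\le3$ has depth at least $q-1$. In a module of depth at least $1$, no nonzero element is killed by a power of $J$.

The kernel of $F^0\to F^1$ is therefore zero, and $F^1/F^0$ has depth at least $2$. Then the kernel of $F^1/F^0\to F^2$ is zero too, and $F^2/\im F^1$ has depth at least $1$. The class of $\omega$ in this quotient is killed by a power of $J$, so it vanishes.
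\end{proof}

\begin{lemma}\label{gv}
Under the hypotheses of Theorem \ref{frob}, there is a smooth family of connections $A^b$, for $b\in\RR^n$ near $0$, such that $A^{t(y)}(y,z)=A(y,z)$. Moreover, the curvature $\mathcal R^b$ and its derivatives are $O(|b-t(y)|^N)$ for every $N$.
\end{lemma}
\begin{proof}
Introduce the formal variable $\mu=b-t(y)$ and the operator $\partial=\sum\dd t_i\wedge\partial/\partial\mu_i$. Differentiation in $y$ at fixed $b$ is then $\dd-\partial$. We look for a series $\hat A=\sum_pA^{(p)}$, with $A^{(0)}=A$ and $A^{(p)}$ homogeneous of degree $p$ in $\mu$, such that
\[
(\dd-\partial)\hat A+\tfrac12[\hat A,\hat A]=0.
\]
Suppose that $A^{(0)}+\dots+A^{(p)}$ solves this equation in degrees below $p$, and let $\mathcal R^{(p)}$ be the error in degree $p$. The Bianchi identity gives $\partial\mathcal R^{(p)}=0$, and we must solve $\partial A^{(p+1)}=\mathcal R^{(p)}$.

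Apply Lemma \ref{division} to $\partial$, taking for $F^i$ the $i$-forms of degree $p+2-i$ in $\mu$. After inverting a minor, the $\dd t_i$ are part of a basis of one-forms. By the polynomial Poincar\'e lemma, $\partial$ is then exact in positive degree in $\mu$. For $p=0$, we use instead that $\mathcal R\wedge\dd t_1\wedge\dots\wedge\dd t_n=0$. So the equation is solvable near every point of a fixed neighborhood of the origin. Since $\partial$ is linear over functions of $(y,z)$, a partition of unity gives a solution on that neighborhood. By Borel's lemma, $\hat A$ is the Taylor series in $\mu$ of a smooth form, in which we substitute $\mu=b-t(y)$.
\end{proof}

After rescaling $z$, we may assume that $A^b$ is defined for $|z|\leq1$. Fix $\alpha\in(0,1]$. Let $b:I\to\RR^n$ be smooth, and let $g:I^2\to\RR^m$ satisfy $t(g(s,\tau))=b(\tau)$. An \textbf{$\eps$-smoothing} of $g$ is a smooth family of maps $g^\delta:I^2\to\RR^m$, for $\delta\in(0,1]$, such that:
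\begin{itemize}
\item $g^\delta\to g$ as $\delta\to0$, and $g^\delta=g$ for $s\in\{0,1\}$;
\item $|g^\delta|\leq\eps$ and $|\partial_sg^\delta|+|\partial_\delta g^\delta|\leq\eps\delta^{\alpha-1}$;
\item each derivative in $(\delta,s,\tau)$ is bounded by a constant times a power of $1/\delta$.
\end{itemize}
If $g$ is $\alpha$-H\"older and its edges $g(0,\cdot),g(1,\cdot)$ are smooth, then it has a $C\|g\|_\alpha$-smoothing. To get one, subtract the linear interpolation of the two edges. Extend the remainder by odd reflections in $s$ and even reflections in $\tau$, convolve it with a radial kernel of width $\delta$, and add the interpolation back.

\begin{lemma}\label{transport}
Let $\eps$ be small enough and let $g^\delta$ be an $\eps$-smoothing of $g$. For $|w|\leq\frac12$, the equation
\[
\partial_sz=A^{b(\tau)}(g^\delta,z)\,\partial_sg^\delta,\qquad z|_{s=0}=w
\]
has a solution $z^\delta(s,\tau,w)$ for $s\in I$. The limit $T(\tau,w)=\lim_{\delta\to0}z^\delta(1,\tau,w)$ exists, is smooth, and satisfies $|T-w|+|\partial_wT-\mathrm{Id}|\leq\frac14$. If $b$ and $g(0,\cdot)$ are constant, then
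\begin{equation}\label{edge}
\partial_\tau T=A\big(g(1,\tau),T\big)\,\partial_\tau g(1,\tau).
\end{equation}
\end{lemma}
\begin{proof}
Put $\Phi=\partial_wz^\delta$ and $\zeta=\partial_\delta z^\delta-A^b\,\partial_\delta g^\delta$. Differentiating the equation gives
\begin{equation}\label{var}
\partial_s\zeta=(\partial_zA^b\,\partial_sg^\delta)\,\zeta+\mathcal R^b(\partial_\delta g^\delta,\partial_sg^\delta),\qquad\zeta|_{s=0}=0.
\end{equation}
The fundamental matrix of this linear equation is $\Phi$. Since $|g^\delta-g|\le C\eps\delta^\alpha$, we have $|t(g^\delta)-b|\leq C\eps\delta^\alpha$. By Lemma \ref{gv}, the curvature term and its $z$-derivative are at most $C_N\eps\delta^N$ for every $N$.

For $\delta=1$, we have $|z^\delta-w|+|\Phi-\mathrm{Id}|\leq C\eps$. Suppose that the solution exists, and that this quantity is at most $\frac14$, for all $\delta\in[\delta_0,1]$. Variation of constants in \eqref{var} gives $|\zeta|\leq C_N\eps\delta^N$ on this range. Differentiating \eqref{var} in $w$ then gives the same bound for $\partial_w\zeta$. Hence
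\[
|\partial_\delta z^\delta|+|\partial_\delta\Phi|\leq C\eps\delta^{\alpha-1}.
\]
Integration improves the bound $\frac14$ to $C\eps\leq\frac18$, with $C$ independent of $\delta_0$. By continuity, these estimates hold for all $\delta\in(0,1]$.

Each derivative of $z^\delta$ in $(\delta,\tau,w)$ solves a linear equation with fundamental matrix $\Phi$, whose forcing term involves only lower derivatives. By induction, it is bounded by a power of $1/\delta$. At $s=1$, we have $\partial_\delta z^\delta=\zeta=O(\delta^N)$ for every $N$. The interpolation inequality $\|\cdot\|_{C^l}^2\leq C\|\cdot\|_{C^0}\|\cdot\|_{C^{2l}}$ extends this decay to all derivatives in $(\tau,w)$. So $z^\delta|_{s=1}$ converges in $C^\infty$.

If $b$ and $g(0,\cdot)$ are constant, then \eqref{var} also holds with $\partial_\tau$ in place of $\partial_\delta$. Thus $\partial_\tau z^\delta-A^b\partial_\tau g^\delta\to0$, which at $s=1$ is \eqref{edge}.
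\end{proof}

The map $T(\tau,\cdot)$ depends only on the path $g(\cdot,\tau)$. Indeed, the linear interpolation between two $\eps$-smoothings of a path is an $\eps$-smoothing of a square that does not depend on $\tau$, and \eqref{edge} applies to it. We call this map the \textbf{transport} along the path.

\begin{proof}[Proof of Theorem \ref{frob}]
Let $\alpha_1$ be the exponent that Proposition \ref{lift} gives for Lipschitz data on $I^2$. Let $\alpha$ be the exponent it gives for $\alpha_1$-H\"older data. We use Lemma \ref{transport} with this $\alpha$. Call a path or square \emph{short} if its $\alpha_1$-H\"older norm is at most $\eps_1$, where $\eps_1$ is small compared with $\eps^2$.

\step{1}{Construction of a solution $\Theta(y,w)$.}
As in Corollary \ref{descent}, choose a local section $\sigma$ of $t$ with $|\sigma(0)|$ small compared with $\eps_1^2$. For $y$ near $0$, Proposition \ref{lift} gives a short path from $\sigma(t(y))$ to $y$ inside the fiber. Let $\Theta(y,\cdot)$ be the transport along it.

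Given two such paths, apply Proposition \ref{lift} to the linear homotopy between them, with $b=t(y)$. We get an $\alpha$-H\"older square in the fiber that has the same boundary and admits an $\eps$-smoothing. By \eqref{edge}, the two transports agree. So $\Theta$ is well defined.

\step{2}{$\Theta$ is smooth.}
Let $y(\tau)$ be a smooth curve and set $b(\tau)=t(y(\tau))$. Restricting to a small interval around a given time and reparametrizing, we can make $b$ and
\[
(s,\tau)\mapsto(1-s)\sigma(b(\tau))+sy(\tau)
\]
small in the Lipschitz norm. Proposition \ref{lift} turns this into a short square $g$ with $t\circ g=b$ and with the same smooth edges at $s=0,1$. By Lemma \ref{transport}, $\Theta(y(\tau),w)$ is smooth in $(\tau,w)$. Boman's theorem \cite{Bo} states that a function which is smooth along all smooth curves is smooth. Hence $\Theta$ is smooth.

\step{3}{Construction of $G$.}
Taking the curve $y(\tau)$ inside a fiber, we see from \eqref{edge} that $\dd_y\Theta=A(y,\Theta)$ on $\ker\dd t$ at regular points. By the estimate in Lemma \ref{transport}, $\Theta(y,\cdot)$ is a diffeomorphism onto a set containing $\{|z|<\frac14\}$. Let $G(y,\cdot)$ be its inverse, and set $\mathsf m=\partial_zG$. The form $\dd G-\mathsf m(\dd z-A)$ involves only the $\dd y_i$, and its wedge product with $\dd t_1\wedge\dots\wedge\dd t_n$ vanishes. Lemma \ref{division}, with $F^0=0$ and the map $\mathsf n\mapsto\mathsf n\,\dd t$, gives \eqref{first}.
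\end{proof}

\section{The Darboux theorem}\label{sec:darboux}

To compare two Poisson structures, we construct a map between their dual pairs over $X$ and show that it descends to the saturations.

\begin{proof}[Proof of Theorem B]
By \eqref{intrinsic}, $X$ is also $2$-concave for $\pi'$. By Theorem A, both local saturations are smooth and tangent to $E$ along $X$. Using tubular neighborhoods, we identify them by a diffeomorphism whose differential is the identity on $E$. We may thus assume that $E=TM|_X$.

Write $\pi_0,\pi_1$ for the two structures, and index the objects of Section \ref{sec:sat} accordingly. By Lemma \ref{hess}, the maps $t_i:S_i\to M$ are $2$-concave along $X$. They are regular exactly over the dense open set $X_{\rm reg}=\{D=E\}$. Let
\[
Y:=S_0\times_XS_1,
\]
with points $(\xi_0,\xi_1)$. It contains $X$ as the zero section.

\step{1}{A connection on $Y\to S_0$ that is flat along the fibers of $t_0$.}
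Over $X_{\rm reg}$, consider the distribution
\[
\mathcal K:=\{(a_0(\theta),a_1(\theta)):\theta\in B\}.
\]
It is tangent to $Y$ by \eqref{anchors}, and it projects isomorphically onto $\ker\dd t_0$. We claim that it is the kernel of the closed form $\Omega_0-\Omega_1$ on $Y$, so that it is involutive. It clearly lies in the kernel. Conversely, a vector in the kernel is orthogonal to the fibers of both projections $S_i\to X$, so it has the form $(a_0(\theta_0),a_1(\theta_1))$. Tangency to $Y$ gives $\pi^\sharp\theta_0=\pi^\sharp\theta_1\in TX$, and pairing with $TY$ gives $\theta_0-\theta_1\in TX^\circ$. Hence $\theta_0-\theta_1\in D^\circ=0$.

Choose a left inverse $\mathsf l$ of $a_0$ and a right inverse $\mathsf r$ of $\dd\pr$ on $\Sigma_1$, such that $\mathsf l(v,\xi)=-\xi$ and $\mathsf r(v)=(v,0)$ along $M$. Lift $V\in TS_0$ to the vector
\[
\Big(V,\ a_1(\mathsf lV)+\mathsf r\big(\dd\pr(V)-\pi^\sharp\mathsf lV\big)\Big)\in TY.
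\]
This defines a connection that is smooth on all of $Y$. Its horizontal spaces contain $\mathcal K$, and at points of $X$ they are given by $\dd\xi_1=\dd\xi_0$.

\step{2}{A diffeomorphism $F:S_0\to S_1$ whose graph is tangent to $\mathcal K$.}
Trivialize $T^*M$ near $x\in X$ and apply Theorem \ref{frob} to $t_0$, with $z=\xi_1$. We obtain $G$ such that, at points of $X$,
\[
\dd G=\mathsf m(\dd\xi_1-\dd\xi_0)+\mathsf n\,\dd t_0.
\]
In particular $\dd(G|_X)=\mathsf n|_{TX}$. So there is a map $h$ on $M$, defined near $x$, with $h=G$ and $\dd h=\mathsf n$ along $X$. Extend $\mathsf m|_X$ to a matrix $\tilde{\mathsf m}$ on $M$, and replace $G$ by $(\tilde{\mathsf m}\circ t_0)^{-1}(G-h\circ t_0)$. Then
\begin{equation}\label{G}
\dd G(\mathcal K)=0,\qquad G|_X=0,\qquad \dd G=\dd\xi_1-\dd\xi_0\ \text{ along }X.
\end{equation}
We regard $G$ as a local section of the bundle $t_0^*T^*M$ over $Y$. Since $\dd t_0(\mathcal K)=0$, the conditions \eqref{G} do not depend on the trivialization of $T^*M$. They are also preserved when we patch sections with a partition of unity pulled back by $t_0$. So there is a section $G$ satisfying \eqref{G} on a neighborhood of all of $X$.

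Near $X$, the zero set of $G$ is the graph of a diffeomorphism $F:S_0\to S_1$. This map commutes with $\pr$, it agrees with the identity to first order along $X$, and its graph is tangent to $\mathcal K$.

\step{3}{$F$ descends to $M$.}
By Steps 1 and 2, the components of $t_1\circ F$ and the closed form $F^*\Omega_1-\Omega_0$ are basic for $t_0$. Corollary \ref{descent} gives a map $\phi$ and a closed two-form $\beta$ with
\[
t_1\circ F=\phi\circ t_0,\qquad F^*\Omega_1=\Omega_0+t_0^*\beta.
\]
Their germs are unique at each point of $X$, so they are defined on a neighborhood of $X$. The map $\phi$ fixes $X$. By \eqref{zero}, we have $\dd\phi=\mathrm{Id}$ and $\beta=0$ at points of $X_{\rm reg}$, hence at all points of $X$. In particular, $\phi$ is a diffeomorphism around $X$.

Let $\xi\in S_0$ be a regular point and let $\eta_0\in T^*_{t_0(\xi)}M$. Since $F$ preserves the fibers of $\pr$, we have $\dd F(a_0'(\eta_0))=a_1'(\eta_1)$ for some $\eta_1$. We evaluate the two equations above on $a_0'(\eta_0)$, using \eqref{anchors} and the surjectivity of $\dd t_0$. This yields
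\[
\dd\phi(\pi_0^\sharp\eta_0)=\pi_1^\sharp\eta_1,\qquad\phi^*\eta_1=\eta_0-\iota_{\pi_0^\sharp\eta_0}\beta.
\]
The points $t_0(\xi)$ are dense in a neighborhood of $X$. Therefore $\phi^*\pi_1$ is the gauge transform of $\pi_0$ by $-\beta$.

\step{4}{A Moser argument.}
Since $\beta$ vanishes at the points of $X$, the radial homotopy operator of a tubular neighborhood gives $\beta=\dd\kappa$, with $\kappa$ vanishing to second order along $X$. The gauge transforms $\tilde\pi_s$ of $\pi_0$ by $-s\beta$, for $s\in[0,1]$, are Poisson structures near $X$. By the Poisson version of Moser's theorem \cite[Thm.~2.11]{Me}, the flow of $\tilde\pi_s^\sharp\kappa$, with the appropriate sign, carries $\pi_0$ to $\phi^*\pi_1$. This flow is the identity to first order along $X$. Composing it with $\phi$ finishes the proof.
\end{proof}

\section{Optimality}\label{sec:opt}

We first show that smoothness of the saturation cannot replace concavity.

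\begin{ex}\label{so3}
On $\RR^3$, consider the Poisson structures
\[
z^k\partial_x\wedge\partial_y+x\partial_y\wedge\partial_z+y\partial_z\wedge\partial_x,\qquad k=1,3.
\]
They agree along $X=\{z=0\}$. For both, the leaves are the origin and a family of nested spheres around it, so the local saturation of $X$ is open. They are not isomorphic around $X$, since the isotropy Lie algebra at the origin is simple for $k=1$ and solvable for $k=3$.
\end{ex}

\begin{proof}[Proof of Theorem C]
Take a chart $\RR^{2l}\times\RR^n$ in which $\pi$ is the standard symplectic structure of the first factor, and let $\varrho:X\to\RR^n$ be the projection. In this chart, $X$ is $2$-concave with $E=TM|_X$ exactly when the map $\varrho$ is $2$-concave. This is an open condition on $2$-jets, and it passes to open subsets of $X$. So Theorems A and B give one implication.

For the converse, suppose that $\varrho$ is not $2$-concave at some point. If $\dim X<n$, then (a) fails by Sard's theorem. We therefore assume $\dim X\geq n$.

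\step{1}{A small perturbation has a fold of index at most two.}
Write $\varrho$ in the form \eqref{nf}, so that $d\geq c\geq1$. Choose a unit vector $\lambda$ such that $\lambda Q$ has index at most $c+1$. Adding a small positive multiple of $|v|^2\lambda$ to $f$ makes $\lambda Q$ nondegenerate without changing its index. Let $W$ be the span of the eigenvectors that remain when the $c-1$ lowest eigenvalues are discarded. Then $\lambda Q|_W$ is nondegenerate, of index $k\leq2$. Next add to $f$ a small linear map in $v$ with kernel $W$ and image $\lambda^\perp$. Both changes can be cut off outside a fixed small ball, so they are arbitrarily small in the Whitney topology.

The new map has corank one at the origin, with Hessian $\lambda Q|_W$. By the Morse lemma with parameters, there are coordinates $(u,z)$ on $\RR^n$ and $(u,v',v'')$ on a small piece $X'$ of the perturbed submanifold in which
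\[
z|_{X'}=|v'|^2-|v''|^2,\qquad v'\in\RR^k.
\]
If $k=0$, the saturation of $X'$ in the chart lies in $\{z\leq0\}$, so (a) fails.

\step{2}{If $k=1$ or $k=2$, then (b) fails.}
Let $\chi(z)$ equal $e^{-1/z}$ for $z>0$ and $0$ otherwise. On $\{v'\neq0\}$ we define a closed form $\vartheta$ of degree $k-1$. It is the indicator function of $\{v'>0\}$ if $k=1$, and the angle form of $v'$ if $k=2$. Since $z\leq|v'|^2$ on $X'$, the forms $\omega=\chi(z)\vartheta$ and $\omega'=\chi'(z)\vartheta$ extend smoothly to $X'$, and $\dd\omega=\dd z\wedge\omega'$. Using a retraction $r$ of a neighborhood onto $X'$, set
\[
\tilde\omega:=r^*\omega+(z-z\circ r)\,r^*\omega'.
\]
This form extends $\omega$, and $\dd\tilde\omega=\dd z\wedge r^*\omega'$ at the points of $X'$.

If $k=1$, replace the coordinate $z$ by $z+\tilde\omega$, and let $\pi'$ be the standard structure in the new chart. Along $X'$, the differential of the new coordinate is a positive multiple of $\dd z$, so $\pi'|_{X'}=\pi|_{X'}$. For small $\eps>0$, the two points of $X'$ with $u=v''=0$ and $v'=\pm\eps$ are joined by a short segment in a leaf of $\pi$. The Casimir $z+\tilde\omega$ of $\pi'$ takes different values at these points. So no Poisson diffeomorphism from $\pi$ to $\pi'$ fixes $X'$.

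If $k=2$, define $\pi'$ near $X'$ by adding $\dd\tilde\omega$ to the symplectic forms of the leaves. Again $\pi'|_{X'}=\pi|_{X'}$. The circle $\{u=v''=0,\ |v'|=\eps\}\subset X'$ bounds a small disc in its leaf. A Poisson diffeomorphism fixing $X'$ would take it to a disc in the same plaque, with the same boundary and the same symplectic area. But by Stokes' theorem, the area of any such disc for $\pi'$ differs from the original area by $\pm\chi(\eps^2)\oint\vartheta\neq0$.
\end{proof}

\begin{remark}
Theorem A fails for $0$-concave submanifolds. Take $k=1$ and $\dim v''\geq1$ above, and consider the graph of $\omega$ in $M\times\RR$, with a new Casimir $z_1$. It is $0$-concave with $E=\ker(\dd z_1-\omega'\dd z)$. Its local saturation has the two branches $z_1=0$ and $z_1=\chi(z)$.
\end{remark}

\section{Analytic Poisson structures}\label{sec:an}

We use the following theorem of Malgrange \cite[Thm.~3.1]{Ma2}. Let $\omega_1,\dots,\omega_q$ be germs of holomorphic one-forms with $\dd\omega_i\wedge\omega_1\wedge\dots\wedge\omega_q=0$ for all $i$. If the zero set of $\omega_1\wedge\dots\wedge\omega_q$ has codimension at least $3$, then the module spanned by the $\omega_i$ is spanned by the differentials of $q$ holomorphic germs. The first part of the next lemma is also classical, see \cite{Ma2,MT}.

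\begin{lemma}\label{analytic}
Let $t$ be a real analytic or holomorphic map germ. If its complex critical set has codimension at least $2$, then Corollary \ref{descent} ii) holds in the analytic category. If the codimension is at least $3$, then so does Theorem \ref{frob}.
\end{lemma}
\begin{proof}
Consider the holomorphic case, and let $h$ be a basic function. Near each regular point we have $h=\psi\circ t$ for some $\psi$. The functions $h_I=(\partial^I\psi)\circ t$ are well defined on the regular set. They extend by Hartogs' theorem and satisfy $\dd h_I=\sum_ih_{I+e_i}\dd t_i$.

Take a small complex disc centered at $0$ whose boundary avoids the critical set. Cauchy's estimates on the boundary and the maximum principle give $|h_I(0)|\leq C^{|I|+1}I!$. So $\psi_0(b)=\sum h_I(0)b^I/I!$ converges. The differences $h_I-(\partial^I\psi_0)\circ t$ vanish at $0$ and satisfy the same relations, so they vanish to all orders. Hence $h=\psi_0\circ t$.

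For a basic form $\sum\gamma_I\dd t_I$, the coefficients extend by Hartogs' theorem and are basic, so they descend. Uniqueness follows from the identity theorem, and it implies the real case.

For the second statement, apply Malgrange's theorem to the components of $\dd t$ and $\dd z-A$. Among the resulting functions, there are $k$ with invertible Jacobian in $z$, and these form $G$. In the real case, we choose them among the real and imaginary parts.
\end{proof}

\begin{proof}[Proof of Theorem D]
The spray with constant coefficients in an analytic chart makes the dual pair analytic. Consider $t'=p\circ t$ as in the proof of Theorem A. Its complex critical set meets the zero section in $Z$, so its codimension is at least that of $Z$. By Lemma \ref{analytic}, we have $t=\psi\circ t'$ with $p\circ\psi=\mathrm{Id}$. Let $P$ be the image of $\psi$.

Every neighborhood of the base point in $S$ is mapped by $t$ onto a set with interior points in $P$. By Lemma \ref{hess} and the identity theorem, $P$ is a Poisson submanifold with $TP|_X=E$. Any Poisson submanifold containing $X$ contains the image of $t$ near the base point, and hence contains $P$. This proves i).

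For ii), we repeat the proof of Theorem B with Lemma \ref{analytic} in place of Corollary \ref{descent} and Theorem \ref{frob}. No partition of unity is needed for germs at a point, and identities obtained on an open set extend by analyticity.

In Example \ref{so3}, the set $Z$ is the origin of a plane. So the bound in ii) is optimal. For i), take $\RR^4$ with $\pi=\partial_1\wedge\partial_2$ and $X=\{(s,0,s^2,s^3)\}$. Let $E$ be spanned by $\partial_1,\partial_2$ and $2\partial_3+3s\partial_4$, so that $Z$ has codimension one. No three-dimensional Poisson submanifold contains $X$, because the cusp $(s^2,s^3)$ lies on no smooth curve.
\end{proof}

\section{Appendix}

We prove the two statements that were postponed.

\begin{proof}[Proof of Proposition \ref{lift}]
We use the coordinates \eqref{nf} and assume $c\geq1$, the case $c=0$ being immediate. Choose $\kappa\in(0,1]$ such that, for every unit vector $\lambda$, the matrix $\lambda Q$ has at least $c+j$ eigenvalues below $-\kappa$. Let $\Pi_\lambda$ be the positive part of the symmetric matrix $-\lambda Q-\kappa$. It is Lipschitz and semialgebraic in $\lambda$. Its image $V_\lambda$ has dimension at least $c+j$, and $\lambda Q(v)\leq-\kappa|v|^2$ on $V_\lambda$.

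\step{1}{Reducing a single error.}
Let $\mathrm{Gr}$ be the Grassmannian of $d$-planes in $\RR^d\oplus\RR^c$. For $e\in\RR^c\setminus0$, write $\lambda=e/|e|$. The set
\[
\mathcal B:=\big\{(e,\Gamma)\in\RR^c\times\mathrm{Gr}:\ |e|\geq\tfrac14,\ V_\lambda+\Gamma\neq\RR^d\oplus\RR^c\big\}
\]
is closed and semialgebraic, of codimension at least $j+1$. We construct $\rho>0$ and a bounded, locally Lipschitz map $\Psi=(w,\ell)$ on the complement of $\mathcal B$. It will take values in $\Gamma$, vanish for $|e|\leq\frac14$, and satisfy
\[
|e+\ell+Q(w)|\leq1-3\rho\qquad\text{for }|e|\leq1+\rho.
\]
For $|e|\geq\frac14$, let $x$ be the vector of least norm with $(\Pi_\lambda x,-\lambda)\in\Gamma$, and put $v=\Pi_\lambda x$. This vector is locally Lipschitz in $(e,\Gamma)$. For a small constant $\nu>0$, let $\tau>0$ solve $\tau+\tau^2|v|^2=\nu$. Set
\[
(w,\ell):=\chi(|e|)\,\tau\,(v,-\lambda),
\]
where $\chi$ is a smooth cutoff equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Then $|\ell+Q(w)|\leq C\nu$, with $C$ independent of $\nu$. This settles the case $|e|\leq\frac12$. For $|e|\geq\frac12$, we have $\langle\lambda,\ell+Q(w)\rangle\leq-\kappa\nu$, so that
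\[
|e+\ell+Q(w)|^2\leq|e|^2-\kappa\nu+C^2\nu^2.
\]
It remains to fix first $\nu$ and then $\rho$ small enough.

\step{2}{Reducing a family of errors.}
Let $(e,\Gamma):I^j\to\RR^c\times\mathrm{Gr}$ satisfy $|e|\leq1$ and $[(e,\Gamma)]_\alpha\leq\Lambda$, where $\Lambda\geq1$. We claim that there is a map $(w,\ell)$ on $I^j$, with values in $\Gamma$ and vanishing wherever $e=0$, such that
\[
|(w,\ell)|\leq C,\qquad[(w,\ell)]_\alpha\leq C\Lambda,\qquad|e+\ell+Q(w)|\leq1-2\rho.
\]
Fix a smooth triangulation of $\RR^c\times\mathrm{Gr}$ that is fine compared with $\rho$. By general position, we can assume that its $j$-skeleton misses $\mathcal B$. Triangulate $I^j$ by a regular grid whose mesh is a small fixed multiple of $\Lambda^{-1/\alpha}$, and take a simplicial approximation $(e',\Gamma')$ of $(e,\Gamma)$. It is uniformly close to $(e,\Gamma)$, it has $\alpha$-H\"older seminorm at most $C\Lambda$, and it takes values in a fixed compact set disjoint from $\mathcal B$. The map $\Psi$ is Lipschitz on that set. The orthogonal projection of $\Psi(e',\Gamma')$ to $\Gamma$ then has the required properties.

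\step{3}{Iteration.}
Write $b=(b',b'')$ according to \eqref{nf}, and let $v_0$ be the $v$-component of $g$. Put $r_i=(1-\rho)^{i/2}r_0$, where $r_0$ is a large fixed multiple of $\sqrt\eps$. We define maps $v_i$ inductively so that
\[
e_i:=\big(f(b',v_i)-b''\big)/r_i^2
\]
satisfies $|e_i|\leq1$, which holds for $i=0$. Set $\Lambda_i=1+[e_i]_\alpha+[(b',v_i)]_\alpha/r_i$, so that $\Lambda_0\leq C$.

Let $\Gamma_i$ be the graph of $\partial_vf(b',v_i)/r_i$. The graph of a matrix is a globally Lipschitz function of the matrix, so $[\Gamma_i]_\alpha\leq C\Lambda_i$. Take $(w,\ell)$ from Step 2 and put $v_{i+1}=v_i+r_iw$. Taylor's formula gives
\begin{gather*}
(1-\rho)e_{i+1}=e_i+\ell+Q_i(w),\\
Q_i:=\int_0^1(1-s)\,\partial_v^2f(b',v_i+sr_iw)\,\dd s.
\end{gather*}
The maps $b'$ and $v_i$ are uniformly $O(\sqrt\eps)$, so $|Q_i-Q|\leq C\sqrt\eps$. Also $[Q_i]_\alpha\leq C\Lambda_i$. For small $\eps$, it follows that $|e_{i+1}|\leq1$ and $\Lambda_{i+1}\leq C\Lambda_i$.

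Thus $v_{i+1}-v_i$ is bounded by $Cr_i$, and its $\alpha$-H\"older seminorm is at most $C^{i+1}r_0$. By interpolation, for small $\alpha'$ the sequence $v_i$ converges in the $\alpha'$-H\"older norm to a map $v$ with $\|v\|_{\alpha'}\leq Cr_0$. Set $\tilde g=(b',v)$. Then $t\circ\tilde g=b$. At points where $t\circ g=b$, every $e_i$ vanishes, so $\tilde g=g$ there.
\end{proof}

\begin{lemma}\label{koszul}
Let $R$ be the ring of smooth germs at $0$ in the variables $(x,v_1,v_2,v_3)$. For $i=1,2,3$, let $p_i$ be a monic polynomial in $v_i$ whose coefficients are smooth germs in $x$. Then the Koszul complex $R\otimes\wedge^\bullet\RR^3$, with differential $\partial=\sum p_i\,e_i\wedge$, is exact in degrees $0$, $1$ and $2$.
\end{lemma}
\begin{proof}
Substitute $v_i=\sin\theta_i$ and multiply a given cocycle by a cutoff function. We may then work with smooth functions on the product of a closed $x$-ball and a three-torus.

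Fix $i$ and write $p=p_i$. Let $\Pi_n$ be the $L^2$-projection onto trigonometric polynomials of degree at most $n$ in $\theta_i$. Such a polynomial $u$ satisfies $\sup|u|^2\leq Cn\|u\|_{L^2}^2$. Since $p$ is monic, the set of $\theta_i$ where $|p|<\eps^{2\deg p}$ has measure at most $C\eps$, uniformly in $x$. Taking for $\eps$ a small multiple of $1/n$, we get $\|pu\|_{L^2}\geq n^{-2\deg p}\|u\|_{L^2}/C$. So $\Pi_np^2\Pi_n$ is invertible on these polynomials, and its inverse is polynomially bounded in $n$. Define
\[
L_{i,n}:=(\Pi_np^2\Pi_n)^{-1}\Pi_n\,p\quad(n\geq1),\qquad L_{i,0}:=0.
\]
These operators act in $\theta_i$ and depend smoothly on $x$. Their norms on each $C^l$ grow at most polynomially in $n$. Moreover $1-L_{i,n}p_i=(1-L_{i,n}p_i)(1-\Pi_n)$. So for every smooth $u$, the sequence $(1-L_{i,n}p_i)u$ is \emph{negligible}: in every $C^l$, it decays faster than any power of $1/n$.

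Let $h_{i,n}=L_{i,n}\iota_i$, where $\iota_i$ is the contraction dual to $e_i$, and set $\Phi_{i,n}=1-\partial h_{i,n}-h_{i,n}\partial$. This chain map acts by $1-p_iL_{i,n}$ on monomials that contain $e_i$, and by $1-L_{i,n}p_i$ on the others. The scalar operators attached to different indices $i$ commute. Put $\Phi_n=\Phi_{1,n}\Phi_{2,n}\Phi_{3,n}$. For a cocycle $\omega$ of degree at most $2$, we have $\Phi_0\omega=\omega$ and $\Phi_n\omega-\Phi_{n+1}\omega=\partial\eta_n$, where
\[
\eta_n=\sum_i\Big(\prod_{l<i}\Phi_{l,n+1}\Big)(h_{i,n+1}-h_{i,n})\Big(\prod_{l>i}\Phi_{l,n}\Big)\omega.
\]
Each monomial of $\omega$ misses some $e_l$, and $l\neq i$ if the monomial is not killed by $\iota_i$. Applying the factor with index $l$ first, we see that $\Phi_n\omega$ and $\eta_n$ are negligible. Hence $\omega=\partial\sum_n\eta_n$.
\end{proof}

\end{document}
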